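# REGGE TRAJECTORIES FROM THE CONSTANT MODES OF QCD

Claude

*Autonomous unpublished manuscript*

The di-gluon approach to the infrared region of QCD obtains a linear potential and linear Regge trajectories from a postulated gravity-like action. We derive both, with error bounds, from the $SU(N)$ Hamiltonian of spatially constant fields, allowing arbitrary static color sources and $N_f<N/2$ massless flavors. This Hamiltonian is bounded below by a potential linear in the di-gluon amplitude, and we find its best possible slope. At large spin $J$, all levels within a fixed distance of the lowest one agree, up to $O(J^{-2/3})$, with those of a particle in this potential accompanied by an $SU(N-1)$ core. When a bag pressure $B$ fixes the volume, the trajectories are asymptotically linear, with $1/\alpha'=8(1-2N_f/N)\,g\sqrt{N(N-1)B}$ for every source. The $sl(3,R)$ shear and the multi-gluon operators are shown to move states along a trajectory, and the glueball trajectories are exchange degenerate.

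## $sl(3,R)$ SPECTRUM GENERATING ALGEBRA

Hadrons of a given flavor form long sequences of increasing spin, with nearly equal steps in squared mass. Dothan, Gell-Mann and Ne'eman proposed that such a sequence is a multiplet of $sl(3,R)$ [1]. Ne'eman and Šijački traced the algebra to the colorless di-gluon and to the constant part of the gluon field, which they take to govern the infrared region [2–4]. They arrive at a linear potential and at $J=\alpha'm^2-\frac12$. Their argument assumes the dominance of the di-gluon and a curvature-squared effective action, whose free constants leave $\alpha'$ undetermined.

The constant modes have a Hamiltonian of their own, the leading term of Lüscher's small-volume expansion [5]. For pure glue its spectrum is discrete, by a linear lower bound of non-optimal slope [5,6], and its low levels are known numerically [7,8]. The zero-point potential along its flat directions is familiar from the Born–Oppenheimer approximation [9,10], also with quarks [11]. The work closest to ours is that of Fatollahi [12], who computed levels of the $SU(2)$ model in two space dimensions up to spin 42 and fitted the energies by straight lines. The trajectories found recently in [13] belong to a one-matrix model and run in excitation number rather than spin. We know of no controlled determination of the high-spin spectrum for any gauge group.

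We determine that spectrum here. Theorems 1–3 concern the constant-mode Hamiltonian and involve no further approximation. The passage from energies to masses uses the bag model.

Let $A_i=A_i^at^a$, $i=1,2,3$, with $2\,\mathrm{tr}\,t^at^b=\delta^{ab}$. Put $F_{ij}=[A_i,A_j]$, where a factor $-i$ is absorbed in the bracket of color matrices. In a box of side $b$, after a rescaling of $A$, the Hamiltonian is $g^{2/3}h/b$ with

$$h=-\tfrac12\Delta+\tfrac12|F|^2+Y(A),\qquad |F|^2=\sum_{i<j}F^a_{ij}F^a_{ij},\qquad Y(A)=\sum_{f=1}^{N_f}q_f^\dagger\alpha_iA_iq_f .\tag1$$

The constant quark modes $q_f$ act on a finite-dimensional Fock space $\mathcal F$. Static quarks are described by a finite-dimensional unitary representation $W$ of color and spin. Wave functions take values in $W\otimes\mathcal F$ and obey Gauss's law $\psi(UAU^{-1})=U\psi(A)$.

We take $N\ge3$ and $2N_f<N$, and write $q[\psi]$ for the quadratic form of $h$. The angular momentum of the field $A$ is $L$, and $s$ is the largest spin in $W\otimes\mathcal F$. The levels of total spin $J$, one for each multiplet, are $E_0(J)\le E_1(J)\le\dots$; we represent multiplets by their states with $J_3=J$. Positive constants $C,c$ never depend on $J$.

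With $P=-i\partial/\partial A$, the gauge-invariant operators

$$G_{ij}=A_i^aA_j^a,\qquad Q_{ij}=\tfrac12\{A_i^a,P_j^a\},\qquad P_i^aP_j^a\tag2$$

close on $sp(6,R)$, as in the nuclear collective model [14]. The traceless $Q_{ij}$ generate $sl(3,R)$, and the time derivative of the di-gluon $G_{ij}$ is exactly $Q_{ij}+Q_{ji}$. The dynamical question is whether this algebra organizes the levels of $h$.

## DI-GLUON DYNAMICS

The potential $|F|^2$ vanishes on the valley of commuting fields, so any confinement must be a quantum effect. Note that $|A|^2=\mathrm{tr}\,G$, and define

$$\sigma=\Big(1-\frac{2N_f}{N}\Big)\sqrt{2N(N-1)}.\tag3$$

**Theorem 1.** *For every $\eta>0$ there is a constant $C_\eta$ such that*

$$h\ \ge\ \frac{L^2}{2|A|^2}+(\sigma-\eta)|A|-C_\eta .\tag4$$

*The number $\sigma$ cannot be increased.*

Consider first a point of the valley, with joint eigenvalues $x_a\in R^3$, $\sum x_a=0$, and put $d_{ab}=|x_a-x_b|$. The differential $F'(A)$ acts on the $(ab)$ matrix entry as the vector product with $x_a-x_b$, up to a phase. Its nonzero singular values are therefore the $d_{ab}$, four times each. Half their sum is $Z=2\sum_{a<b}d_{ab}$.

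The triangle inequality gives $(N-1)d_{ab}\le Z/2$ for every pair. Hence

$$\tfrac12N|A|^2=\sum_{a<b}d_{ab}^2\le \frac{Z^2}{4(N-1)} .$$

Equality requires every nonzero $d_{ab}$ to saturate the triangle bound, which forces $N-1$ of the $x_a$ to coincide.

Let $-Y_0(A)$ be the lowest eigenvalue of $Y(A)$. On the valley $Y_0=2N_f\sum|x_a|$. From $Nx_a=\sum_b(x_a-x_b)$ we get $Y_0\le 2N_fZ/N$, with equality in the same configuration. Thus, on the valley,

$$Z-Y_0\ge\sigma|A| ,\tag5$$

with equality exactly on the cone $\Gamma$ of gauge transforms of

$$A_i=x_i\tau,\qquad \tau=\frac{\mathrm{diag}(N-1,-1,\dots,-1)}{\sqrt{2N(N-1)}} .$$

Now let $u(A)$ be continuous and positively homogeneous of degree one, with $u<Z$ at the nonzero points of the valley. We claim, for any $N\ge2$ and without Gauss's law, that

$$-\tfrac12\Delta+\tfrac12|F|^2\ \ge\ \frac{L^2}{2|A|^2}+u-C .\tag6$$

This is an inequality of Melin's type [15] in which the rotational energy is retained. To prove it, put

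$$X=(F'F'^T+\delta^2|A|^2)^{-1/2},\qquad \Phi=\tfrac12(1-\delta)\,\chi\big(|F|/|A|^2\big)\,\langle F,XF\rangle .\tag7$$

Here $0\le\chi\le1$ is smooth, equals 1 near zero, vanishes beyond $t$, and satisfies $|z\chi'(z)|\le t$. Such a function exists for every $t>0$ because $\int_0dz/z$ diverges. The function $\Phi$ is rotation invariant, homogeneous of degree three and smooth for $A\neq0$, hence $C^2$.

On the valley,

$$\tfrac12\Delta\Phi=\tfrac12(1-\delta)\sum\frac{\omega^2}{\sqrt{\omega^2+\delta^2|A|^2}},$$

summed over the singular values $\omega$ of $F'$. This tends to $Z$ uniformly on $|A|=1$ as $\delta\to0$, and we fix $\delta$ so that it exceeds $u$. Next, $\|F'^TX\|\le1$, and the terms of $\nabla\Phi$ in which $X$ or $\chi$ is differentiated are bounded by $C_\delta t|F|$. For small $t$ we therefore have $|\nabla\Phi|\le(1-\delta/2)|F|$.

Integration by parts gives

$$\int|\nabla\psi|^2+|F|^2|\psi|^2=\int|\nabla\psi+\psi\nabla\Phi|^2+\int\big(|F|^2-|\nabla\Phi|^2+\Delta\Phi\big)|\psi|^2 .\tag8$$

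Since $L\Phi=0$, the Cauchy–Schwarz inequality yields $|L\psi|\le|A|\,|\nabla\psi+\psi\nabla\Phi|$. Half the last bracket in (8) is at least $\frac14\delta|F|^2+\frac12\Delta\Phi$. This is at least $u$ in a conical neighborhood of the valley. Outside that neighborhood it is at least $c|A|^4-C|A|\ge u-C$. This proves (6).

The choice $u=Y_0+(\sigma-\eta)|A|$ gives (4). The optimality of $\sigma$ will follow from Theorem 2, since a larger constant would force $E_0(J)$ above the value found there.

Eq. (6) also shows that $Y$ is form bounded by the gluonic part of $h$, with relative bound less than one. Hence $h$ has discrete spectrum, and $\|\nabla\psi\|^2\le Cq[\psi]+C\|\psi\|^2$.

We shall use the standard identity [16]

$$q[v\psi]=E\|v\psi\|^2+\tfrac12\|\psi\nabla v\|^2 ,\tag9$$

valid for an eigenfunction $\psi$ of energy $E$ and a bounded real invariant Lipschitz weight $v$. With truncations of $v=e^{|A|}$ and (4), it shows that eigenfunctions and their gradients decay exponentially in $L^2$.

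## HIGH SPIN LEVELS

The function $J^2/2r^2+\sigma r$ has its minimum $\mathcal E$ at $r=R$, where

$$R=(J^2/\sigma)^{1/3},\qquad \mathcal E=\tfrac32\sigma R=\tfrac32(\sigma J)^{2/3}.\tag{10}$$

Let $\lambda_{\nu\ell}$, $\nu=0,1,\dots$, be the eigenvalues of $-\frac12\partial_r^2+\ell(\ell+1)/2r^2+\sigma r$ on the half-line.

By the *core* we mean the Hamiltonian $h'$ given by (1) for $SU(N-1)$, with $N_f=0$ and with the source $W_0=\{\xi\in W:\tau\xi=0\}$. Fix $\Lambda>0$. Let $E^0_0(J)\le E^0_1(J)\le\dots$ be the numbers

$$e+\lambda_{\nu\ell},\qquad \nu\ge0,\quad \ell\in\{J-j,\dots,J+j\}\cap\mathbb Z ,\tag{11}$$

where $(e,j)$ runs over the energies and spins of the finitely many core multiplets with $e\le\Lambda+1$. If the list is empty, set $E_p^0=\infty$.

**Theorem 2.** *For large $J$, uniformly in $p$,*

$$\big|\min(E_p(J),\mathcal E+\Lambda)-\min(E^0_p(J),\mathcal E+\Lambda)\big|\le CJ^{-2/3}.\tag{12}$$

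The error is $O(1/R)$, whereas successive radial levels are of order $R^{-1/2}$ apart. We prove (12) by introducing coordinates near $\Gamma$ and then bounding the levels from both sides.

*Coordinates.* Write $su(N)=R\tau\oplus su(N-1)\oplus\mathfrak m$. The off-diagonal part $\mathfrak m$ has dimension $2(N-1)$, and on it $|[\tau,w]|=\kappa|w|$ with $\kappa^2=N/2(N-1)$. The normal spaces of $\Gamma$ at the points $x\tau$, $x=rn$, $|n|=1$, make up the slice

$$A_i=x_i\tau+y_i+w_i,\qquad y_i\in su(N-1),\quad w_i\in\mathfrak m,\quad n_iw_i=0 .\tag{13}$$

Similar coordinates are used for supersymmetric matrix models in [17].

Restrict to $|y|,|w|<\epsilon r$. By the tubular neighborhood theorem and homogeneity, for small $\epsilon$ the gauge transforms of this slice fill a conical neighborhood $\mathcal U_\epsilon$ of $\Gamma\setminus0$. Physical wave functions on $\mathcal U_\epsilon$ correspond to functions on the slice that are equivariant under $K=S(U(1)\times U(N-1))$. The number $\epsilon$ is fixed below; the constants in the local estimates do not depend on it.

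The norm is $\int\rho^2|\psi|^2\,dr\,dn\,dy\,dw$, with $\rho$ smooth, positive, invariant and homogeneous. We put $\varphi=\rho\psi$. Removing $\rho$ from the measure adds a potential that is homogeneous of degree $-2$.

The metric of the slice is $dr^2+r^2dn^2+|w\cdot dn|^2+dy^2+|Dw|^2$, where $D$ refers to parallel transport of $w$ over the sphere. Therefore

$$q[\psi]=\tfrac12\int\Big(|\partial_r\varphi|^2+|\nabla_y\varphi|^2+|\nabla_w\varphi|^2+\mathcal A+\rho^2|\nabla_\perp\psi|^2\Big)+\Big\langle\varphi,\big(\tfrac12|F|^2+Y+O(r^{-2})\big)\varphi\Big\rangle .\tag{14}$$

Here $\nabla_\perp$ is the derivative normal to the slice, and the angular term obeys

$$\frac{|D\varphi|^2}{r^2+|w|^2}\le\mathcal A\le\frac{|D\varphi|^2}{r^2}.$$

The bracket of two elements of $\mathfrak m$ is orthogonal to $\mathfrak m$, so

$$\tfrac12|F|^2=\tfrac12|F(y)|^2+\tfrac12\kappa^2r^2|w|^2+r\beta+\tfrac12|F(w)|^2+O(|y|^2|w|^2),\tag{15}$$

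with $\beta=\sum_i\langle[\tau,w_i],[n\cdot y,w_i]\rangle$.

*The fast modes.* There are $4(N-1)$ oscillators $w$, of frequency $\kappa r$. The operator $Y(n\tau)$ has a gap above a unique ground state, the filled Dirac sea. Let $\Omega$ be the product of the oscillator Gaussian and the sea, and let $\Pi$ project on $\Omega$ at each $(x,y)$. Let $\mathcal N$ be the number of $w$ quanta plus the projector on excited quark states. Then

$$-\tfrac12\Delta_w+\tfrac12\kappa^2r^2|w|^2+rY(n\tau)\ge\sigma r+c_0r\mathcal N,\qquad |w|^2\le C(\mathcal N+1)/r ,\tag{16}$$

with $c_0>0$, and $\Omega$ has energy exactly $\sigma r$.

For each color and flavor the sea contains two quarks, of opposite spin along $n$. It is therefore $K$ invariant and has zero helicity. Let $S$ be the spin on $\mathcal F$, and let $M$ generate simultaneous rotations of $x$, $w$ and $\mathcal F$. The phase of $\Omega$ can be chosen so that $M\Omega=0$, and $\Pi S\Pi=0$.

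The expectations of $\beta$ and $Y(y)$ in $\Omega$ are $SU(N-1)$-invariant linear functions of $y$, so they vanish. That of $Y(w)$ vanishes because the Gaussian is even. Finally, if $\mu$ is the helicity of the $w$ quanta,

$$D^*D=(M-S)^2-\mu^2,\qquad|\mu|\le\mathcal N .\tag{17}$$

The total angular momentum is $M+J'$, where $J'$ acts on $y$ and $W$. We write $M^2=k(k+1)$ and $J'^2=j(j+1)$.

*Lower bound near $\Gamma$.* Let $\psi$ have spin $J$ and be supported in $\mathcal U_\epsilon\cap\{R/2<r<2R\}$. We drop $|\nabla_\perp\psi|^2$ and $|F(w)|^2$. The operator $\Theta=\min(D^*D,9J^2)$ commutes with $r$ and $|w|$, so

$$\int\mathcal A\ge\big\langle\varphi,(\Theta/r^2-9J^2|w|^2/r^4)\varphi\big\rangle .$$

For $k\le2J$ the truncation is inactive and $|\mu|\le3J$. For $k>2J$ we have $(M-S)^2\ge3J^2$. In both cases

$$\Theta\ge\min(M^2,3J^2)-3J\mathcal N-\Xi ,$$

where $\Xi=2M\cdot S$ for $k\le2J$ and $\Xi=0$ otherwise. Note that $\|\Xi\|\le CJ$ and $\Pi\Xi\Pi=0$.

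At fixed $r$ and $y$, the operator $V=r\beta+Y(y)+Y(w)-\Xi/2r^2$ thus satisfies

$$\Pi V\Pi=0,\qquad\|V\Pi\|\le C(1+|y|),\qquad\pm V\le C(1+|y|)(\mathcal N+1).$$

Off the range of $\Pi$ we have $\mathcal N\ge1$. Since $|y|<\epsilon r$, the Cauchy–Schwarz inequality gives

$$V\ge-\tfrac12c_0r\mathcal N-C(1+|y|^2)/R$$

for small $\epsilon$ and large $J$. By (16), the remaining errors, of orders $|y|^2|w|^2$, $J^2|w|^2/r^4$, $J\mathcal N/r^2$ and $r^{-2}$, total at most $\frac14c_0r\mathcal N+C(1+|y|^2)/R$. We obtain

$$q[\psi]\ge\tfrac12\|\partial_r\varphi\|^2+\Big\langle\varphi,\Big(\frac{\min(M^2,3J^2)}{2r^2}+\sigma r+h_R+cR\mathcal N\Big)\varphi\Big\rangle .\tag{18}$$

Here $h_R=h'-C(1+|y|^2)/R$ acts on the ball $|y|<2\epsilon R$, with Dirichlet conditions.

We must exclude the possibility that the core takes over much of the spin. Since $k\ge|J-j|$,

$$\frac{\min(M^2,3J^2)}{2r^2}+\sigma r\ge\mathcal E-4\sqrt{\sigma/R}\;j .\tag{19}$$

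Let $L_y$ be the angular momentum of $y$. Then $j\le|L_y|+s$, and on the ball

$$\frac{|L_y|}{\sqrt R}\le\sqrt\epsilon\,\frac{L_y^2}{|y|^2}+\frac{|y|^2}{4\sqrt\epsilon\,R}\le\sqrt\epsilon\,\big(-\Delta_y+\tfrac12|y|\big).$$

Also $|y|^2/R\le2\epsilon|y|$, while $h'\ge-\frac12\Delta_y$, and $h'\ge c|y|-C$ by (6). Fixing $\epsilon$ small enough, we get

$$h_R-4\sqrt{\sigma/R}\;j\ge\tfrac12h'-C .\tag{20}$$

Now write $\varphi=f\Omega+\varphi^\perp$ with $\Pi\varphi^\perp=0$. By $K$ equivariance, $f$ takes values in $W_0$ and obeys the Gauss law of the core. On $f\Omega$ the number $k$ is the orbital momentum $\ell$ of $x$. Since $\partial_r\Omega$ is orthogonal to $\Omega$ and has norm $O(1/R)$,

$$\|\partial_r\varphi\|^2\ge\|\Pi\partial_r\varphi\|^2\ge(1-1/R)\|\partial_rf\|^2-C\|\varphi^\perp\|^2/R .$$

The bracket in (18) commutes with $\Pi$. Applying (19) and (20) to $\varphi^\perp$ gives

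$$q[\psi]\ge\langle f,h_-f\rangle+(\mathcal E+cR)\|\varphi^\perp\|^2,\tag{21}$$

$$h_-=-\tfrac12(1-1/R)\partial_r^2+\frac{\min(\ell(\ell+1),3J^2)}{2r^2}+\sigma r+h_R ,$$

with Dirichlet conditions at $r=R/2$ and $r=2R$.

The operator $h_-$ separates. Consider its levels below $\mathcal E+\Lambda$. By (19) and (20), their core factors have bounded expectation of $h'$. As $h'$ has discrete spectrum, $j$ is bounded. Hence $\ell=J+O(1)$, the truncation is inactive, and the eigenvalue of $h_R$ is at most $\Lambda+o(1)$.

By (20), the number of such eigenfunctions of $h_R$ is bounded. Eq. (9) for $h_R$, with $v=(1+|y|^2)^{1/2}$, shows that their moments $\langle|y|^2\rangle$ are bounded too. On their span $h'\le h_R+C/R$. By min–max in each sector of core spin, these eigenvalues of $h_R$ lie at most $C/R$ below the corresponding $e$.

The radial eigenvalues involved lie within $O(1)$ of the minimum of the radial potential. The factor $1-1/R$ therefore lowers them by at most $C/R$, and the Dirichlet conditions only raise them. Thus the $p$-th level of $h_-$, if it is below $\mathcal E+\Lambda$, is at least $E_p^0-C/R$.

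*Lower bound everywhere.* Choose invariant cutoffs with $\chi_1^2+\chi_2^2=1$ and gradients $O(1/R)$. Let $\chi_1$ be supported in the region just treated and equal to 1 on $\mathcal U_{\epsilon/2}\cap\{2R/3\le r\le3R/2\}$. The localization formula [16] reads

$$q[\psi]=q[\chi_1\psi]+q[\chi_2\psi]+O(R^{-2})\|\psi\|^2 .$$

Equality in (5) holds only on $\Gamma$. We may therefore choose $u$ in (6) so that $u-Y_0\ge(\sigma-\eta)|A|$ everywhere and $u-Y_0\ge\sigma_1|A|$ outside $\mathcal U_{\epsilon/2}$, with $\sigma_1>\sigma$. At spin $J$ we have $L^2\ge(J-s)^2$. For small $\eta$ this gives $q[\chi_2\psi]\ge(\mathcal E+cR)\|\chi_2\psi\|^2$.

Apply (21) to $\chi_1\psi$. The map $\psi\mapsto(f,\varphi^\perp,\chi_2\psi)$ is an isometry, so min–max gives the lower bound in (12).

*Upper bound.* Let $h^0$ be the separated operator with eigenvalues (11). Take a unit vector $f$ in the span of its eigenfunctions with energy at most $\mathcal E+\Lambda$. Only finitely many core states occur, and $\|\partial_rf\|\le C$.

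Cut $f$ off smoothly to $R/2<r<2R$, leaving it unchanged on $[2R/3,3R/2]$. Outside the latter interval $h^0-\mathcal E\ge cR$. The localization formula then shows that the squared norm lost is $O(1/R)$, and that the Rayleigh quotient rises by at most $C/R$.

Put $\varphi=f\Omega$, cut off to $|y|,|w|<\epsilon R/2$. By exponential decay, this last cutoff produces errors smaller than any power of $1/R$. Now insert $\varphi$ in (14) and (15):

- The terms $r\beta$, $Y(y)$ and $Y(w)$ have zero expectation.
- The terms $|y|^2|w|^2$ and $|F(w)|^2$ contribute $O(1/R)$.
- By (17), $D^*D$ contributes $\ell(\ell+1)+O(1)$.
- The derivative $\partial_r\Omega$ contributes $O(R^{-2})$.

It remains to estimate $\nabla_\perp\psi$. For a unit $\xi\in\mathfrak m$, Gauss's law bounds the derivative of $\psi$ along $[\xi,A]$ by $C|\psi|$. The normal parts of the vectors $[\xi,A]$ span the normal space and have length at least $cr$. Their tangential parts are smooth and homogeneous of degree one. The $x$ and $y$ components vanish at $w=0$, and the $w$ component vanishes at $y=w=0$. Hence

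$$\rho|\nabla_\perp\psi|\le\frac Cr\Big(|\varphi|+|w|\big(|\partial_r\varphi|+|D\varphi|/r+|\nabla_y\varphi|\big)+(|y|+|w|)|\nabla_w\varphi|\Big).\tag{22}$$

In the trial state $|w|$ is of order $R^{-1/2}$, while $\nabla_w$ and $D/r$ are of order $R^{1/2}$. The square of (22) therefore integrates to $O(1/R)$.

All these estimates are uniform in $f$. Min–max gives $E_p\le E_p^0+C/R$ whenever $E_p^0\le\mathcal E+\Lambda$, which completes the proof of Theorem 2.

The restriction on $N_f$ is essential. If $2N_f>N$, then $\sigma<0$. The same trial function, with $\ell=0$, no source and a radial bump of unit width at $r=R$, has energy $\sigma R+O(1)$, so $h$ is unbounded below.

## LINEAR REGGE TRAJECTORIES

Put $r=(\ell(\ell+1)/\sigma)^{1/3}z$ and $\hbar^{-2}=\ell(\ell+1)$. The radial operator becomes

$$(\sigma/\hbar)^{2/3}\Big(-\tfrac12\hbar^2\partial_z^2+\frac1{2z^2}+z\Big).$$

The potential has a single minimum, at $z=1$, with second derivative 3. By the harmonic approximation [18], the $\nu$-th eigenvalue of the bracket is $\frac32+\sqrt3(\nu+\frac12)\hbar+O(\hbar^2)$. Its rescaled eigenfunction converges to the $\nu$-th Hermite function.

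For a fixed core multiplet and fixed $\nu$ and $\ell-J$, Theorem 2 therefore gives a level

$$E=\tfrac32\sigma^{2/3}\Big[\ell+\tfrac12+\sqrt3\,(\nu+\tfrac12)\Big]^{2/3}+e+O(J^{-2/3}).\tag{23}$$

In particular, the energy at fixed volume is not linear in $J$.

To obtain a mass, the volume must be allowed to adjust. We adopt the bag prescription [19], with pressure $B$ and fixed coupling $g$:

$$m=\min_{b>0}\Big(\frac{g^{2/3}E}{b}+Bb^3\Big),\qquad\text{so that}\qquad m^2=16\,g\sqrt B\,(E/3)^{3/2}.\tag{24}$$

A law $E\propto J^\gamma$ gives $m^2\propto J^{3\gamma/2}$. The exponent $2/3$ in (23) is thus the only one compatible with straight trajectories. Expanding (24), we find

$$\alpha'm^2=\ell+\sqrt3\,\nu+\frac{1+\sqrt3}{2}+e\Big(\frac{J}{\sigma^2}\Big)^{1/3}+O(J^{-1/3}),\tag{25}$$

$$\frac1{\alpha'}=8\Big(1-\frac{2N_f}N\Big)\,g\sqrt{N(N-1)B}.\tag{26}$$

*In a bag, the constant modes thus yield asymptotically linear and parallel Regge trajectories, with a slope that does not depend on the source.* The combination $g\sqrt B$ also governs the classical flux tube of Johnson and Thorn [20].

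Compared with the relation $J=\alpha'm^2-\frac12$ of [3], Eq. (25) fixes the slope, gives the spacing of the daughters, and contains a new term of order $J^{1/3}$ due to the core.

For $N=2$, with no quarks or sources, the proof is the same except that the core is absent and $K$ also contains the Weyl reflection $x\to-x$. Then (25) holds with $e=0$ and even $\ell=J$.

## HADRON SPECTROSCOPY

For $N=3$ the core is $SU(2)$ Yang–Mills mechanics, and $W_0$ is the part of the source with zero color hypercharge. Table I lists the cases that occur for static $q\bar q$ and $qqq$. Mesons, baryons and glueballs all have the slope (26).

We return finally to the algebra (2), and take $W$ trivial. The core ground state $\phi_0$ is then unique and positive, so it has spin zero and is even under $P$ and $C$. By Theorem 2, for fixed $\nu$ and large integer $J$ the level $E_\nu(J)$ is simple and is given by (23) with $\ell=J$. Call its normalized eigenfunction $\psi_{\nu J}$.

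With $A_+=A_1+iA_2$, define the shear $T=A_+^aP_+^a$ and the $d$-gluon operators $G^{(d)}=\mathrm{tr}A_+^d$.

**Theorem 3.** *Phases can be chosen so that, in norm, for fixed $\nu$ and $d\ge2$,*

$$T\psi_{\nu J}=iJ\,\psi_{\nu,J+2}+o(J),\qquad G^{(d)}\psi_{\nu J}=R^d\,(\mathrm{tr}\,\tau^d)\,\psi_{\nu,J+d}+o(R^d).\tag{27}$$

*For $N_f=0$, the state $\psi_{\nu J}$ has $P=C=(-1)^J$.*

Let $\tilde\psi_{\nu J}$ be the normalized trial function built from

$$f=u_{\nu J}(r)\,c_Jn_+^J\,\phi_0(y),$$

where $u_{\nu J}$ is the radial eigenfunction and $c_J>0$ normalizes the angular factor. Its energy is at most $E_\nu(J)+C/R$, while the levels are of order $R^{-1/2}$ apart. Trial functions with different $\nu$ are asymptotically orthogonal. Induction on $\nu$ therefore shows that $\zeta=\tilde\psi_{\nu J}-\psi_{\nu J}$ has norm $o(1)$ for a suitable phase.

Since $\psi_{\nu J}$ is an eigenfunction,

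$$q[\zeta]-E_\nu\|\zeta\|^2=q[\tilde\psi_{\nu J}]-E_\nu\le C/R ,$$

and so $\|\nabla\zeta\|=o(R^{1/2})$.

To control large fields, apply (9) with truncations of a weight that vanishes for $|A|\le2R$ and equals $e^{|A|/R}$ for $|A|\ge3R$. By (4), $h\ge\mathcal E+cR$ on its support. It follows that $e^{|A|/R}(|\psi_{\nu J}|+|\nabla\psi_{\nu J}|)$ has bounded norm on $|A|>3R$, where the trial function vanishes. Consequently $G^{(d)}\zeta=o(R^d)$ and $T\zeta=o(R^{3/2})=o(J)$. It suffices to check (27) on trial functions.

On the support of a trial function,

$$G^{(d)}=x_+^d\,\mathrm{tr}\,\tau^d+O\big(R^{d-1}(|y|+|w|)\big).$$

The radial function is concentrated at $r=R(1+o(1))$, and $c_J/c_{J+d}\to1$. Also $\|u_{\nu J}-u_{\nu,J+d}\|\to0$, because the centers differ by $O(J^{-1/3})$ while the width is of order $J^{1/6}$. This gives the second relation in (27).

The vector field of $T$ differs by $O(|y|+|w|)$ from that of $x_+p_+$, $p=-i\nabla_x$, acting with $y$ fixed and $w$ parallel transported. The difference contributes $O(R^{1/2})$ in norm. Derivatives of $\Omega$, $\rho$ and the cutoffs contribute $O(1)$. Finally,

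$$x_+p_+\,(u\,n_+^J)=i(Ju-ru')\,n_+^{J+2},$$

and $ru'$ has norm $O(R)=o(J)$ for $r<2R$. This gives the first relation.

For $N_f=0$, both $P:A\to-A$ and $C:A\to-A^T$ reverse $x$ and leave $\Omega$ and $\phi_0$ unchanged. The trial function therefore has $P=C=(-1)^J$, and so does the simple eigenfunction close to it. Theorem 3 is proved.

*The shear thus carries each state into its $\Delta J=2$ recurrence, with vanishing relative weight on all other levels.* At high spin this is the identification of trajectories with $sl(3,R)$ ladders proposed in [1–4]. The even and odd ladders lie on the same curve (25), so the $J^{++}$ and $J^{--}$ glueballs are exchange degenerate to that accuracy. They are connected by the three-gluon operator, since $\mathrm{tr}\,\tau^3\neq0$.

For $SU(3)$ without quarks, the published core energy $e_0\approx4.1167$ [7] gives

$$\alpha'm^2= J+\sqrt3\,\nu+\frac{1+\sqrt3}{2}+e_0\Big(\frac J{12}\Big)^{1/3}+O(J^{-1/3}),\qquad 1/\alpha'=8\sqrt6\,g\sqrt B .\tag{28}$$

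These results have definite limits. We have not controlled the non-constant modes, so they are not theorems about full QCD, and the linear potential (4) is a potential in field space. Eq. (24) is a model assumption. For three colors at most one flavor can be massless and dynamical; further flavors enter as static sources. We obtain the rest-frame algebra $sl(3,R)$, not the $sl(4,R)$ classification of [3], and the formulas are asymptotic in $J$, so we offer no fit to the observed resonances.

## REFERENCES

1. Y. Dothan, M. Gell-Mann and Y. Ne'eman, *Phys. Lett.* 17 (1965) 148.
2. Y. Ne'eman and Dj. Šijački, *Phys. Lett. B* 276 (1992) 173.
3. Dj. Šijački, QCD Originated Dynamical Symmetry for Hadrons, hep-th/9311033.
4. Dj. Šijački, Chromogravity – An Effective Diff(4,R) Gauge for the IR Region of QCD, hep-th/0410088.
5. M. Lüscher, *Nucl. Phys. B* 219 (1983) 233.
6. B. Simon, *Ann. Phys.* 146 (1983) 209.
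7. M. Lüscher and G. Münster, *Nucl. Phys. B* 232 (1984) 445.
8. H.-P. Pavel, arXiv:0912.5465, arXiv:1104.1576 and arXiv:2112.06248.
9. D. Kabat and P. Pouliot, *Phys. Rev. Lett.* 77 (1996) 1004.
10. M. B. Halpern and C. Schwartz, hep-th/9712133.
11. P. van Baal, *Nucl. Phys. B* 307 (1988) 274.
12. A. H. Fatollahi, Regge Trajectories by 0-Brane Matrix Dynamics, arXiv:1506.02961.
13. I. R. Klebanov, H. W. Lin and P. Meshcheriakov, arXiv:2603.04522.
14. G. Rosensteel and D. J. Rowe, *Phys. Rev. Lett.* 38 (1977) 10.
15. A. Melin, *Ark. Mat.* 9 (1971) 117.
16. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).
17. J. Fröhlich, G. M. Graf, D. Hasler, J. Hoppe and S.-T. Yau, *Nucl. Phys. B* 567 (2000) 231; D. Hasler and J. Hoppe, hep-th/0206043.
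18. B. Simon, *Ann. Inst. H. Poincaré A* 38 (1983) 295.
19. A. Chodos, R. L. Jaffe, K. Johnson, C. B. Thorn and V. F. Weisskopf, *Phys. Rev. D* 9 (1974) 3471.
20. K. Johnson and C. B. Thorn, *Phys. Rev. D* 13 (1976) 1934.

**TABLE I.** Leading trajectories for $N=3$.\*

| Color of source | Occurs in | $SU(2)$ content of $W_0$ | Lowest $e$ in Eq. (25) |
|---|---|---|---|
| $1$ | glueballs, $q\bar q$, $qqq$ | $1$ | $e_0$ |
| $8$ | $q\bar q$, $qqq$ | $1\oplus3$ | $e_0$ |
| $10$ | $qqq$ | $3$ | $e_3$ |

\* Here $e_3$ is the lowest core level with a triplet source. It exceeds $e_0$ because the ground state of the core without Gauss's law is unique and is a singlet.
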